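\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\br}{\mathbb{R}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Weil-Petersson volumes at length $2\pi i$ without intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Norbury used intersection theory to find the value and the first derivative of a Weil-Petersson volume polynomial at boundary length $2\pi i$. We obtain both from Mirzakhani's recursion by one residue calculation and a short induction. The recursion does not involve closed surfaces, and we reach these by extrapolating in the number of boundary components.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $2g-2+n>0$ and that $\bL=(L_1,\dots,L_n)$ is a list of positive numbers. Denote by $\modm_{g,n}(\bL)$ the moduli space of connected oriented hyperbolic surfaces of genus $g$ whose $n$ labeled geodesic boundary components have these lengths, and by $V_{g,n}(\bL)$ its Weil-Petersson volume. All integrals over moduli spaces are orbifold integrals. This convention contributes a factor $\frac12$ when $(g,n)$ is $(1,1)$ or $(2,0)$, so that
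\[ V_{0,3}=1,\qquad V_{1,1}(L)=\tfrac1{48}(L^2+4\pi^2). \]

\begin{theorem}[Mirzakhani \cite{MirSim}]\label{th:mirz}
For $n\geq1$, the volume $V_{g,n}(\bL)$ is a symmetric polynomial in $L_1^2,\dots,L_n^2$. These polynomials satisfy the recursion \eqref{eq:rec} of Section~\ref{sec:rec}.
\end{theorem}

The volumes can therefore be evaluated at complex lengths. An imaginary length $i\theta$ stands for a cone point of angle $\theta$, and at $\theta=2\pi$ one may hope that the point can be forgotten. The purpose of this paper is to give an elementary proof of the two relations that express this.

\begin{theorem}[Do and Norbury \cite{DNoWei}]\label{th:main}
For all $g,n\geq0$ with $2g-2+n>0$,
\begin{equation}\label{eq:string}
V_{g,n+1}(\bL,2\pi i)=\sum_{k=1}^n\int_0^{L_k}x\,V_{g,n}(L_1,\dots,L_{k-1},x,L_{k+1},\dots,L_n)\,dx
\end{equation}
and
\begin{equation}\label{eq:dilaton}
\frac{\partial V_{g,n+1}}{\partial L_{n+1}}(\bL,2\pi i)=2\pi i\,(2g-2+n)\,V_{g,n}(\bL).
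\end{equation}
\end{theorem}

These are known as the string and dilaton equations. The proof in \cite{DNoWei} takes place on the Deligne-Mumford compactification. It rests on Mirzakhani's expression for the volumes as intersection numbers \cite{MirWei}, Wolpert's identification of the Weil-Petersson class with $2\pi^2\kappa_1$ \cite{WolHom}, and the pull-back formulae for $\psi$ and $\kappa$ classes. Once these results are granted the remaining calculation is short. The proof given here needs none of them.

For $n\geq1$ we use only Theorem~\ref{th:mirz}. Integrating the recursion from $-2\pi i$ to $2\pi i$ gives \eqref{eq:string}. Differentiating it at $2\pi i$ in a second length gives \eqref{eq:dilaton}, since Euler characteristics add. There are no coefficients to extract and no initial cases to compute. The whole argument is in Section~\ref{sec:proof}, and it also covers \eqref{eq:string} for $n=0$.

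Equation \eqref{eq:dilaton} for $n=0$ involves $V_{g,0}$, which does not occur in the recursion. In Section~\ref{sec:closed} we deduce it from the cases $n=1,2$. We use the fact, due to Luo and Tan \cite{LTaDil}, that the area of a hyperbolic surface can be shared out among its embedded pairs of pants and one-holed tori. Their formulae for the shares play no part. What matters is that each piece meets at most two boundary components, which makes a certain quantity quadratic in $n$.

Several other approaches are known. Do's thesis \cite{DoThe} derives the relations from the recursion by way of identities for Bernoulli numbers. Eynard and Orantin \cite{EOrWei} take the Laplace transform of the recursion and apply their general dilaton theorem \cite[Theorem 4.7]{EOrInv}; our induction is a counterpart of that theorem in the length variables. The closest work to Section~\ref{sec:proof} is that of Du \cite{DuSim}, who rewrites the recursion as a difference equation with shifts $\pm2\pi i$ and also discusses \eqref{eq:dilaton}. Lemma~\ref{lem:kernel}, applied to the recursion, is equivalent to Du's equation, and \eqref{eq:string} is the value of that equation at length zero. We claim no novelty for this step. Eberhardt and Turiaci \cite{ETuDil} extend the cohomological calculation to cone surfaces, Anagnostou and Norbury \cite{ANoVol} interpret the relations as limits of volumes, and Johnson \cite{JohBou} obtains them from the KdV hierarchy. Wright \cite{WriTou} suggested computing $V_{g,0}$ from the identity for closed surfaces. The extrapolation that does so in Section~\ref{sec:closed} appears to be new.

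\section{Volume of the moduli space}\label{sec:vol}

\subsection{Disconnected surfaces.}
Removing a subsurface may leave several components, and the following notation treats all possibilities at once. Let $e\geq0$, let $\bx=(x_1,\dots,x_m)$ with $m\geq1$, and let $\bL$ be a possibly empty list. Consider compact oriented surfaces $\Sigma$, not necessarily connected, whose boundary circles are labeled by the variables in $\bx$ and $\bL$. Let $\cs_e(\bx;\bL)$ be the finite set of topological types of those $\Sigma$ for which
\begin{enumerate}
\item[(i)] $\chi(\Sigma)=-e$;
\item[(ii)] each component has negative Euler characteristic and has at least one boundary circle labeled by an $x_i$.
\end{enumerate}
Write $V_\Sigma$ for the product of the volume polynomials of the components, and put
\[ W_e(\bx;\bL)=\sum_{\Sigma\in\cs_e(\bx;\bL)}V_\Sigma . \]
This polynomial is even in each variable, and $W_0=0$. If $\bL$ has $n$ entries, $e=2g-2+n>0$, and $\bL_{\hat k}$ denotes $\bL$ with $L_k$ omitted, then
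\begin{align*}
W_e(x;\bL_{\hat k})&=V_{g,n}(x,\bL_{\hat k}),\\
W_e(x,y;\bL)&=V_{g-1,n+2}(x,y,\bL)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\dots,n\}}}V_{g_1,|I|+1}(x,\bL_I)\,V_{g_2,|J|+1}(y,\bL_J),
\end{align*}
where $V_{0,1}$, $V_{0,2}$ and volumes of negative genus are read as zero.

\subsection{Mirzakhani's recursion.}\label{sec:rec}
For a polynomial $p$ and real $t$, define
\[ \hat p(t)=\int_0^\infty\left(\frac1{1+e^{(x+t)/2}}+\frac1{1+e^{(x-t)/2}}\right)p(x)\,dx . \]
The recursion of Theorem~\ref{th:mirz} states that, for $n\geq0$ and $e=2g-2+n>0$,
\begin{equation}\label{eq:rec}
\frac{\partial}{\partial t}\big(t\,V_{g,n+1}(\bL,t)\big)=\hat a(t)+\frac12\sum_{k=1}^n\big(\hat b_k(t+L_k)+\hat b_k(t-L_k)\big),
\end{equation}
where
\[ a(z)=\frac12\int_0^z x(z-x)\,W_e(x,z-x;\bL)\,dx,\qquad b_k(z)=z\,W_e(z;\bL_{\hat k}). \]
We have written Mirzakhani's double integral in the variables $x$ and $z=x+y$. Her extra factors of $\frac12$ for one-holed tori are absorbed in $V_{1,1}$. Both $a$ and $b_k$ are odd polynomials in $z$. For $a$ this holds because $\int_0^zx^{2i+1}(z-x)^{2j+1}dx$ is a multiple of $z^{2i+2j+3}$.

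\section{Evaluation at $2\pi i$}\label{sec:proof}

\subsection{The string equation.}
We need one property of the kernel.

\begin{lemma}\label{lem:kernel}
If $p$ is an odd polynomial, then $\hat p$ is a polynomial and
\begin{equation}\label{eq:kernel}
\frac1{4\pi i}\int_{t-2\pi i}^{t+2\pi i}\hat p(z)\,dz=\int_0^tp(x)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Put $P(t)=\int_0^tp$ and
\[ \rho(u)=-\frac{d}{du}\,\frac1{1+e^{u/2}}=\frac1{8\cosh^2(u/4)}. \]
Both functions are even, so integration by parts gives
\[ \hat p(t)=\int_0^\infty\big(\rho(x+t)+\rho(x-t)\big)P(x)\,dx=\int_\br\rho(u)\,P(t+u)\,du , \]
which is a polynomial in $t$. Choose a polynomial $Q$ with $Q'=P$. Since $\rho(z\pm2\pi i)=-1/(8\sinh^2(z/4))$,
\begin{align*}
\int_{t-2\pi i}^{t+2\pi i}\hat p(z)\,dz&=\int_\br\rho(u)\big(Q(t+u+2\pi i)-Q(t+u-2\pi i)\big)\,du\\
&=\left(\int_{\br-2\pi i}-\int_{\br+2\pi i}\right)\frac{Q(t+z)}{8\sinh^2(z/4)}\,dz .
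\end{align*}
The last integrand decays exponentially at both ends of the strip between the two lines. Its only pole in the strip is at $z=0$, where $1/(8\sinh^2(z/4))=2/z^2+O(1)$. The residue is $2Q'(t)$, so the integral is $4\pi iP(t)$.
\end{proof}

In particular \eqref{eq:rec} is an identity of polynomials and holds for complex $t$ and $\bL$.

\begin{proof}[Proof of \eqref{eq:string}]
Integrate \eqref{eq:rec} from $t=-2\pi i$ to $t=2\pi i$ and divide by $4\pi i$. As $V_{g,n+1}$ is even in $t$, the left side becomes $V_{g,n+1}(\bL,2\pi i)$. By Lemma~\ref{lem:kernel} the right side becomes
\[ \int_0^0a+\frac12\sum_{k=1}^n\left(\int_0^{L_k}b_k+\int_0^{-L_k}b_k\right)=\sum_{k=1}^n\int_0^{L_k}x\,V_{g,n}(x,\bL_{\hat k})\,dx . \qedhere \]
\end{proof}

\subsection{The dilaton equation.}
For a polynomial $q(s)$ put $D_sq=q'(2\pi i)/2\pi i$. Then \eqref{eq:dilaton} reads
\[ D_sV_{g,n+1}(\bL,s)=(2g-2+n)\,V_{g,n}(\bL). \]
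This statement passes from connected surfaces to disconnected ones.

\begin{lemma}\label{lem:fill}
Let $e\geq0$, and suppose that \eqref{eq:dilaton} holds whenever $n\geq1$ and $0<2g-2+n\leq e$. Then, for all $\bx$ and $\bL$,
\[ D_sW_{e+1}(\bx;\bL,s)=e\,W_e(\bx;\bL). \]
\end{lemma}

\begin{proof}
Take $\Sigma\in\cs_{e+1}(\bx;\bL,s)$. If the circle $s$ lies on a component that is a pair of pants, then $D_sV_\Sigma=0$ because $V_{0,3}=1$. Otherwise, fill that circle with a disk. This is a bijection from the remaining types $\Sigma$ to the pairs $(\Sigma',C)$, where $\Sigma'\in\cs_e(\bx;\bL)$ and $C$ is a component of $\Sigma'$. By hypothesis $D_sV_\Sigma=-\chi(C)V_{\Sigma'}$. For each $\Sigma'$, the numbers $-\chi(C)$ add up to $e$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dilaton} for $n\geq1$]
We use induction on minus the Euler characteristic. Let $g,n\geq0$ satisfy $e=2g-2+n\geq0$, and assume the hypothesis of Lemma~\ref{lem:fill}, which is empty for $e=0$. We must show that
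\begin{equation}\label{eq:step}
D_sV_{g,n+2}(\bL,s,t)=(e+1)\,V_{g,n+1}(\bL,t).
\end{equation}
Write down \eqref{eq:rec} for $V_{g,n+2}(\bL,s,t)$ and apply $D_s$ to the right side.

The term $\hat a$ and the terms belonging to $L_1,\dots,L_n$ depend on $s$ only through $W_{e+1}$, on which they depend linearly. By Lemma~\ref{lem:fill}, they become $e$ times the terms of \eqref{eq:rec} for $V_{g,n+1}(\bL,t)$, or zero if $e=0$. In either case they contribute $e\,\partial_t\big(tV_{g,n+1}(\bL,t)\big)$.

The term belonging to $s$ is $\frac12\big(\hat b(t+s)+\hat b(t-s)\big)$, where $b(z)=zV_{g,n+1}(\bL,z)$. By the second derivative of \eqref{eq:kernel}, it contributes
\[ \frac{\hat b'(t+2\pi i)-\hat b'(t-2\pi i)}{4\pi i}=b'(t)=\partial_t\big(tV_{g,n+1}(\bL,t)\big). \]
Hence $\partial_t\big(tD_sV_{g,n+2}\big)=(e+1)\,\partial_t\big(tV_{g,n+1}\big)$. Integrating from $0$ to $t$ gives \eqref{eq:step}.
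\end{proof}

The conclusion of Lemma~\ref{lem:fill} now holds for every $e$.

\section{Closed surfaces}\label{sec:closed}

\subsection{Subsurfaces of Euler characteristic $-1$.}
It remains to prove \eqref{eq:dilaton} for $n=0$. We quote two results of hyperbolic geometry. The first is a weak form of Theorems 1.1 and 1.2 of \cite{LTaDil}.

\begin{theorem}[Luo and Tan]\label{th:LT}
Let $X$ be a compact connected oriented hyperbolic surface with geodesic, possibly empty, boundary and with $\chi(X)\leq-2$. Then
\[ \sum_Y\varphi(Y)=-\chi(X), \]
where $Y$ runs over the pairs of pants and one-holed tori with geodesic boundary that are embedded in $X$, boundary included. Here $\varphi$ is a non-negative measurable function that depends only on the isometry type of the pair $(Y,Y\cap\partial X)$.
\end{theorem}

The function arises as follows. A generic unit tangent vector is extended to a geodesic segment, each end of which is stopped when it runs into the segment or into $\partial X$. The resulting graph determines a subsurface $Y$, and $4\pi^2\varphi(Y)$ is the volume of the set of vectors that determine $Y$.

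The second result is the integration formula on which \eqref{eq:rec} is also based \cite[Section 7]{MirSim}. Let $\Gamma$ be an ordered list of $m$ disjoint oriented simple closed curves that are essential, non-peripheral and pairwise non-isotopic. Let $\modm_\Gamma(\bx,\bL)$ be the product of the moduli spaces of the pieces obtained by cutting along $\Gamma$, the curves having lengths $\bx$. If $F\geq0$ is a measurable function of the cut surface, then
\begin{equation}\label{eq:unfold}
\int_{\modm_{g,n}(\bL)}\sum_{\Gamma'}F(X\setminus\Gamma')\,dX=\int_{\br_+^m}\left(\int_{\modm_\Gamma(\bx,\bL)}F\right)x_1\cdots x_m\,d\bx,
\end{equation}
where $\Gamma'$ runs over the geodesic representatives of the mapping class group orbit of $\Gamma$. Indeed, the sum unfolds the integral to the quotient of Teichm\"uller space by the stabiliser of $\Gamma$. The measure is Lebesgue measure in Fenchel-Nielsen coordinates, and the twist about the $i$th curve ranges over a circle of length $x_i$. No symmetry factors appear, because the curves are ordered and oriented and the integrals are orbifold integrals.

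\begin{lemma}\label{lem:LT}
There are functions $\Phi_{j,m}\geq0$, independent of $g$ and $n$, such that whenever $2g-2+n\geq2$ and all $L_k>0$,
\begin{equation}\label{eq:LT}
(2g-2+n)\,V_{g,n}(\bL)=\sum_{\substack{J\subset\{1,\dots,n\}\\ |J|\leq2}}\ \sum_{m=1}^3\int_{\br_+^m}\Phi_{|J|,m}(\bL_J,\bx)\,W_{2g-3+n}(\bx;\bL_{J^c})\,d\bx .
\end{equation}
\end{lemma}

\begin{proof}
Integrate Theorem~\ref{th:LT} over $\modm_{g,n}(\bL)$. For each $Y$, let $J$ index the components of $\partial X$ that lie in $Y$, and let $m$ be the number of other boundary circles of $Y$. Since $Y\neq X$, the pair $(|J|,m)$ is $(0,3)$, $(1,2)$ or $(2,1)$ for a pair of pants, and $(0,1)$ for a torus.

Orient these $m$ circles as the boundary of $Y$, and order them in all $m!$ ways. For fixed $J$ and $m$, the mapping class group orbits of the resulting lists correspond to the topological types of the complement of $Y$. These types are exactly the elements of $\cs_{2g-3+n}(\bx;\bL_{J^c})$, since gluing any such element to $Y$ gives a connected surface with $n$ boundary components and Euler characteristic $2-2g-n$. Applying \eqref{eq:unfold} to each orbit gives \eqref{eq:LT}, with
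\[ \Phi_{j,3-j}=\frac{x_1\cdots x_{3-j}}{(3-j)!}\,\varphi\quad(j=0,1,2),\qquad \Phi_{0,1}(x)=x\int_{\modm_{1,1}(x)}\varphi, \]
and with the other $\Phi_{j,m}$ equal to zero. In the first formula $\varphi$ is evaluated on the pair of pants with boundary lengths $(\bL_J,\bx)$.
\end{proof}

\subsection{Extrapolation to $n=0$.}

\begin{proof}[Completion of the proof of Theorem~\ref{th:main}]
Fix $g\geq2$ and put $e=2g-2$. We shall apply $D$ to \eqref{eq:LT} in every variable $L_k$, for $n\leq3$.

No analytic continuation of $\Phi_{j,m}$ is needed for this. Only finitely many polynomials $V$ and $W$ are involved, so let $N$ bound their degrees. By Lagrange interpolation there are constants $c_r$ such that $D_sq=\sum_{r=1}^{N+1}c_rq(r)$ whenever $\deg q\leq N$. Use this finite sum to define $D$ on all functions of a positive variable, and write $D_k$ for its action on $L_k$. It passes through the integrals in \eqref{eq:LT}, each of which converges because the terms are non-negative and their sum is finite.

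Consider a term of \eqref{eq:LT} with $|J|=j$. The operators $D_k$ with $k\notin J$ act only on $W$. Using Lemma~\ref{lem:fill} once for each of them, we find
\[ \Big(\prod_{k\notin J}D_k\Big)W_{e+n-1}(\bx;\bL_{J^c})=\frac{(e+n-2)!}{(e+j-2)!}\,W_{e+j-1}(\bx;\emptyset). \]
The operators $D_k$ with $k\in J$ act only on $\Phi$. Thus $J$ contributes $(e+n-2)!\,u_j$, where
\[ u_j=\frac1{(e+j-2)!}\sum_{m=1}^3\int_{\br_+^m}(D_1\cdots D_j\Phi_{j,m})(\bx)\,W_{e+j-1}(\bx;\emptyset)\,d\bx \]
depends on neither $n$ nor the choice of $J$. Summing over $J$,
\begin{equation}\label{eq:quad}
\frac{e+n}{(e+n-2)!}\,D_1\cdots D_nV_{g,n}=u_0+nu_1+\binom n2u_2,\qquad n=0,1,2,3.
\end{equation}
For $n=1,2,3$, the cases of \eqref{eq:dilaton} already proved show that the left side equals
\begin{equation}\label{eq:quad2}
\frac{(e+n)(e+n-1)}{e!}\,D_1V_{g,1}.
\end{equation}
So \eqref{eq:quad2} and the right side of \eqref{eq:quad} are polynomials in $n$ of degree at most two that agree at three points. They therefore agree at $n=0$, and
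\[ \frac{D_1V_{g,1}}{(e-2)!}=u_0=\frac{e\,V_{g,0}}{(e-2)!}, \]
the second equality being \eqref{eq:quad} for $n=0$. Hence $D_1V_{g,1}=(2g-2)V_{g,0}$.
\end{proof}

\subsection{Classical volumes.}
The formula of \cite{DNoWei} for the volumes of moduli spaces of closed surfaces now has a proof within hyperbolic geometry. For $g\geq2$, equation \eqref{eq:string} with $n=0$ shows that $V_{g,1}(L)=(L^2+4\pi^2)P_g(L)$ for a polynomial $P_g$. Equation \eqref{eq:dilaton} then gives $V_{g,0}=P_g(2\pi i)/(g-1)$. For example, the recursion yields
\[ P_2(L)=\frac{(L^2+12\pi^2)(5L^4+384\pi^2L^2+6960\pi^4)}{2211840}, \]
and we recover the known value $V_{2,0}=43\pi^6/2160$.

\end{document}
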